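\documentclass[prd,aps,a4paper,nofootinbib,twocolumn]{revtex4}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\B}{{\mathcal B}}

\begin{document}

\title{G\"odel-type spacetimes: energy conditions and sharp bounds on gyroscope precession}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin precession invariant of a gyroscope on an elliptic-like geodesic of the G\"odel spacetime is known to be $\psi_{\rm G}=1-[2(\gamma^2+1)]^{-1/2}$, where $\gamma$ is the Lorentz factor relative to the matter. We show that this formula is the equality case of an inequality valid in a class of G\"odel-type spacetimes with no symmetry in the plane of rotation. If the matter is comoving and obeys the dominant energy condition, then $\psi\ge\psi_{\rm G}$ on every orbit that circulates around a point. A simple closed or axisymmetric elliptic-like orbit attains equality only if the region it surrounds is part of G\"odel's universe. The null energy condition alone gives $\psi\ge1/2$. When an energy flux is allowed, the dominant energy condition gives $\psi\ge\gamma/(\gamma+1)$ on simple closed orbits, and we determine the unique extremal metric, which is inhomogeneous and has no closed timelike curves. All three bounds are sharp at every energy, and they include motion along the rotation axis.
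\end{abstract}


\maketitle

\section{Introduction}

In G\"odel's universe \cite{Godel} the matter falls freely and yet rotates with respect to gyroscopes. The homogeneity of the solution allows this effect to be computed exactly, but it also hides which features of the answer are general and which belong to this one metric.

The geodesics are well understood \cite{Kundt,Novello}, and the precession on circular orbits was found in Refs.~\cite{Rindler,Iyer}. Bini, Geralico, Jantzen and Plastino \cite{BGJP} extended it to the elliptic-like planar geodesics. Their result for the net precession angle per unit orbital angle can be written
\beq
\label{psiG}
\psi_{\rm G}(\gamma)=1-\frac{1}{\sqrt{2(\gamma^2+1)}}\,,
\eeq
where $\gamma$ (their $\tilde E$) is the Lorentz factor of the gyroscope relative to the matter. Later work has treated gyroscopes on closed timelike curves \cite{Nolan} and the holonomy of centered circles \cite{Furtado} throughout the homogeneous G\"odel-type family \cite{RT}, whose geodesics are also known \cite{Calvao}. All these calculations rely on cylindrical symmetry.

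Here we drop both homogeneity and cylindrical symmetry, allowing an arbitrary geometry and an arbitrary vorticity in the plane of rotation. We 1) solve the parallel transport equations along all timelike geodesics and express the precession invariant $\psi$ through the curvature enclosed by the orbit. For orbits circulating around a point, closed or not, we prove that 2) the null energy condition implies $\psi\ge1/2$, and 3) the dominant energy condition with comoving matter implies $\psi\ge\psi_{\rm G}$. For simple closed orbits we prove that 4) the dominant energy condition alone implies $\psi\ge\gamma/(\gamma+1)$. For the periodic orbits defined in Sec.~\ref{sec:orbits} we also 5) determine the cases of equality. In particular, within the class in 3), the value \eqref{psiG} on a single such orbit forces the whole region inside it to be G\"odel's. To our knowledge these bounds on precession are new.

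The methods have several antecedents. The description of G\"odel-type geodesics as orbits of a charge in a magnetic field is standard \cite{Gurses}. For constant vorticity and a simple closed orbit, result 3) amounts to a negative curvature version of the length comparison of Toponogov and of Hang and Wang \cite{HangWang}. Controlling a holonomy by an energy condition is the idea behind the $(2+1)$-dimensional energy theorem of Menotti and Seminara \cite{Menotti}, which also bounds a total mass from below by an integral over the sources. The intermediate inequality \eqref{mass} is a two-dimensional analog of the positivity of the Liu-Yau quasilocal mass \cite{LiuYau}; see also Ref.~\cite{HWX}. We prove directly the versions that we need.

Section~\ref{sec:geom} presents the metrics, their energy conditions and their geodesics, and Sec.~\ref{sec:orbits} defines the orbits of interest. Section~\ref{sec:prec} contains the exact precession formulas and Sec.~\ref{sec:bounds} the bounds. The curvature and the cases of equality are worked out in the appendices. We use signature $-+++$ and units $c=G=1$, and all fields are smooth.

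\section{G\"odel-type spacetimes: geometrical properties}
\label{sec:geom}

Let $(\Sigma,h)$ be an oriented Riemannian surface with area form $\epsilon$ and Gaussian curvature $K$, and let $A$ be a 1-form on $\Sigma$. On $\mathbb R\times\Sigma\times\mathbb R$ we consider the metric
\beq
\label{metric}
g=-(dt+A)^2+h+dz^2\,,\qquad dA=2\omega\,\epsilon\,.
\eeq
The observers $u=\partial_t$ are geodesic and rotate rigidly, with vorticity of magnitude $|\omega|$. No symmetry of $h$ or $\omega$ is assumed. The homogeneous metrics of Ref.~\cite{RT} with $K\le0$ have
\beq
\label{homog}
\omega={\rm const}\ne0\,,\qquad K=-\sigma^2\omega^2\,.
\eeq
Here $\sigma=0$ is the Som-Raychaudhuri metric, $\sigma=\sqrt2$ is G\"odel's, and $\sigma=2$ is locally ${\rm AdS}_3\times\mathbb R$. Our orientation is opposite to that of Ref.~\cite{BGJP}, which does not affect $\psi$.

Let $(e_1,e_2)$ be a positive orthonormal frame on $\Sigma$, with dual frame $(e^1,e^2)$ and connection form $\varpi$, so that
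\beq
\label{struct}
de^1=\varpi\wedge e^2,\quad de^2=-\varpi\wedge e^1,\quad d\varpi=-K\epsilon\,.
\eeq
Vectors on $\Sigma$ are identified with their lifts orthogonal to $e_0=u$ and $e_3=\partial_z$. With $e^0=dt+A$, the first structure equations give the spacetime connection forms
\beq
\label{conn}
\Gamma^0{}_1=\omega e^2,\quad \Gamma^0{}_2=-\omega e^1,\quad \Gamma^2{}_1=\varpi-\omega e^0\,.
\eeq
The nonzero components of the Einstein tensor are (see Appendix~\ref{app:curv})
\begin{align}
\label{einstein}
&G_{00}=K+3\omega^2\,,\qquad G_{11}=G_{22}=\omega^2\,,\nonumber\\
&G_{33}=-K-\omega^2\,,\nonumber\\
&G_{01}=-e_2(\omega)\,,\qquad G_{02}=e_1(\omega)\,.
\end{align}
We call the matter \emph{comoving} if $u$ measures no energy flux. On a connected region this means that $\omega$ is constant.

\subsection{Energy conditions}

Any cosmological constant is counted as part of the source, so that G\"odel's universe is filled with a perfect fluid with $p=\rho$. The null energy condition (NEC) is $G(X,X)\ge0$ for null $X$. The dominant energy condition (DEC) is $G(X,Y)\ge0$ for future causal $X$ and $Y$ \cite{HE}.

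Put $q=|\nabla\omega|$ and choose the frame at a given point so that $G_{01}=-q$ and $G_{02}=0$. For $0\le x\le1$ the vectors
\begin{align}
X_\pm&=u+xe_1\pm\sqrt{1-x^2}\,e_2\,,\nonumber\\
Y&=u+xe_1+\sqrt{1-x^2}\,e_3
\end{align}
are null, and
\begin{align}
G(X_+,X_-)&=K+2\omega^2-2qx+2\omega^2x^2\,,\nonumber\\
G(Y,Y)&=(K+2\omega^2)x^2-2qx+2\omega^2\,.
\end{align}
Setting $x=1$ we see that the NEC implies
\beq
\label{NEC}
K+4\omega^2\ge2q\,,
\eeq
so that we may define
\beq
\label{Wdef}
W=\sqrt{(K+4\omega^2)^2-4q^2}\,.
\eeq
Under the DEC both polynomials are nonnegative on $[0,1]$. The form $(K+2\omega^2)x^2-2qxy+2\omega^2y^2$ is then nonnegative for $x,y\ge0$, and hence for all $x,y$. Therefore
\beq
\label{DEC}
K+2\omega^2\ge0\,,\qquad q^2\le2\omega^2(K+2\omega^2)\,.
\eeq
The second inequality is equivalent to $W^2\ge K^2$. It also gives $q\le{\rm const}\,|\omega|$ on compact sets, so by Gronwall's inequality $\omega$ either has no zeros on a connected region or vanishes identically there.

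Where $W>0$ the Einstein tensor can be diagonalized by a boost along $e_1$. The rest energy density and the principal pressures are
\begin{align}
\label{principal}
8\pi\rho&=\tfrac12(W+K+2\omega^2)\,, & 8\pi p_2&=\omega^2\,,\nonumber\\
8\pi p_1&=\tfrac12(W-K-2\omega^2)\,, & 8\pi p_3&=-K-\omega^2\,.
\end{align}
Thus $W=8\pi(\rho+p_1)$. For constant $\omega$ the DEC is equivalent to $K\ge-2\omega^2$. This leaves a free function of two variables, and G\"odel's metric saturates it.

\subsection{Geodesics}

Along a timelike geodesic with 4-velocity $U$, the quantities $E=-U\cdot u$ and $b=U\cdot\partial_z$ are constant. Since \eqref{metric} is a product, we can write
\beq
U=\sqrt{1+b^2}\,\hat U+b\,\partial_z\,,\qquad \hat U=\gamma(u+vT)\,,
\eeq
where $\hat U$ is the 4-velocity of a planar geodesic, with proper time $\hat\tau=\sqrt{1+b^2}\,\tau$, and
\beq
\gamma=\frac{1}{\sqrt{1-v^2}}=\frac{E}{\sqrt{1+b^2}}\,.
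\eeq
We assume $v>0$; if $v=0$ the spin simply turns at the rate $\omega$ per unit $\hat\tau$ relative to $(e_1,e_2)$.

By the \emph{orbit} we mean the projection of the geodesic to $\Sigma$. It has unit tangent $T$, left unit normal $N$, geodesic curvature $k$ and arclength $ds=\gamma v\,d\hat\tau$. Taking $(e_1,e_2)=(T,N)$ along the orbit, we have $\varpi(\hat U)=\gamma vk$, and Eq.~\eqref{conn} gives
\begin{align}
\label{derivs}
\nabla_{\hat U}u&=-\gamma v\omega N\,,\qquad
\nabla_{\hat U}T=\gamma(kv-\omega)N\,,\nonumber\\
\nabla_{\hat U}N&=-\gamma v\omega\,u-\gamma(kv-\omega)T\,.
\end{align}
Hence $\nabla_{\hat U}\hat U=\gamma^2v(kv-2\omega)N$, and the geodesic equation is
\beq
\label{orbit}
k=\frac{2\omega}{v}\,.
\eeq

\section{Closed and elliptic-like orbits}
\label{sec:orbits}

Let $\B\subset\Sigma$ be a smooth closed disk. Any orientation-preserving diffeomorphism of $\B$ with a Euclidean disk gives it a center $O$ and polar coordinates $(r,\phi)$. We say that an orbit \emph{circulates} in $\B$ if, for some such coordinates, it remains in $\B\setminus\{O\}$ for all $\tau\ge0$, with $d\phi/d\tau>0$ and $\phi\to\infty$. Clockwise orbits are included by reversing the orientation of $\Sigma$, which changes the sign of $\omega$.

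A circulating orbit need not be periodic. Two periodic kinds are of special interest.

\begin{enumerate}
\item \emph{Simple closed orbits.} The orbit is the boundary of $\B$, traversed counterclockwise, and in one period $\phi$ increases by $\Phi=2\pi$. In the homogeneous metrics \eqref{homog} with $\sigma\le2$ and $\omega>0$, every orbit is of this kind, because a curve of constant curvature $k>\sqrt{-K}$ is a circle. This includes the three types of orbit in Ref.~\cite{BGJP}.

\item \emph{Elliptic-like orbits.} Here $h=dr^2+D(r)^2d\phi^2$ and $\omega=\omega(r)$, with a regular axis. The radius oscillates periodically between $r_{\rm (peri)}>0$ and $r_{\rm (apo)}$, and $\phi$ increases by $\Phi$ in each radial period. We take $\B=\{r\le r_{\rm (apo)}\}$. These orbits generalize type I of Ref.~\cite{BGJP}, but in general their periastron precesses and they do not close.
\end{enumerate}

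Fix a frame $(e_1,e_2)$ on all of $\B$, and let $\theta$ be the continuous angle from $e_1$ to $T$. Then
\beq
\label{kdef}
\frac{d\theta}{ds}+\varpi(T)=k\,.
\eeq
On a circulating orbit $\theta-\phi$ is bounded. To see this, first take $e_1$ along the Cartesian coordinate direction $\phi=0$. The angle from $e_1$ to $\partial_r$ then differs from $\phi$ by less than $\pi$, while the angle from $\partial_r$ to $T$ lies in $(0,\pi)$. Any other frame on $\B$ differs from this one by a bounded angle. In particular $\theta$ increases by $2\pi$ around a simple closed orbit.

\section{Gyroscope precession}
\label{sec:prec}

An orthonormal frame orthogonal to $U$ is
\begin{align}
e(U)_1&=\gamma(vu+T)\,,\qquad e(U)_2=N\,,\nonumber\\
e(U)_3&=b\,\hat U+\sqrt{1+b^2}\,\partial_z\,.
\end{align}
The third vector is parallel along the geodesic. For the other two, Eqs.~\eqref{derivs} and \eqref{orbit} give
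\beq
\nabla_{\hat U}e(U)_1=\omega\,e(U)_2\,,\quad
\nabla_{\hat U}e(U)_2=-\omega\,e(U)_1\,.
\eeq
The spin of a gyroscope therefore rotates about $e(U)_3$, relative to this frame, by the angle $-\Psi$, where
\beq
\label{Psi}
\Psi=\int\omega\,d\hat\tau=\frac{1}{2\gamma}\int k\,ds\,.
\eeq
This holds along every timelike geodesic with $v>0$. For constant $\omega$ and $b=0$ it is the relation $|\Psi|=\omega\tau$ of Ref.~\cite{BGJP}.

The vectors $e(U)_1$ and $e(U)_2$ are the images of $T$ and $N$ under the boost from $u$ to $\hat U$. Relative to the boosted Cartesian-like frame $(e_1,e_2)$, the spin thus turns by $\Delta\theta-\Psi$. As $\theta-\phi$ is bounded, the precession per unit orbital angle of a circulating orbit is
\beq
\label{psidef}
\psi=\liminf_{\tau\to\infty}\left(1-\frac{\Psi}{\Delta\phi}\right)\,,
\eeq
independently of the frame and of the polar coordinates. For the two periodic kinds this is $\psi=1-\Psi/\Phi$, with $\Psi$ taken over one period. That is the invariant of Ref.~\cite{BGJP}, where $\Psi$ is referred to the boosted polar frame, which differs from ours by a periodic rotation.

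\subsection{Exact expressions}

For a simple closed orbit, Eq.~\eqref{Psi} and the Gauss-Bonnet theorem give
\beq
\label{GB}
2\gamma\Psi+\int_\B K\epsilon=2\pi\,,
\eeq
that is,
\beq
\label{psiGB}
\psi=1-\frac{1}{2\gamma}\left(1-\frac1{2\pi}\int_\B K\epsilon\right)\,.
\eeq
For an elliptic-like orbit we use Eq.~\eqref{kdef} in the polar frame, where $\varpi=D'(r)\,d\phi$ and the angle of $T$ is periodic. The result is
\beq
\label{psiaxi}
\psi=1-\frac{1}{2\gamma\Phi}\int_0^\Phi D'(r(\phi))\,d\phi\,.
\eeq

\subsection{Rigidly rotating dust}

These formulas involve only the metric induced on $z={\rm const}$. They therefore also apply in the plane of reflection symmetry of any spacetime with a unit timelike Killing vector $u$ preserved by the reflection, since that plane is totally geodesic.

Suppose the source is dust of density $\rho_{\rm d}$ and 4-velocity $u$, with cosmological constant $\Lambda$ kept separate. By the Gauss equation, the component of the Einstein tensor normal to the plane is still $-K-\omega^2$, and the field equations set it equal to $-\Lambda$. The vorticity is normal to the plane, so the Raychaudhuri equation reads $2\omega^2=4\pi\rho_{\rm d}-\Lambda$. Thus $K=\frac32\Lambda-2\pi\rho_{\rm d}$, and Eq.~\eqref{psiGB} becomes
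\beq
\label{dust}
\psi=1-\frac1{2\gamma}\left[1+\int_\B\left(\rho_{\rm d}-\frac{3\Lambda}{4\pi}\right)\epsilon\right]\,.
\eeq
The gyroscope measures the integral of the dust density over the disk inside its orbit. In the rest of the paper we return to the metrics \eqref{metric}.

\section{Sharp bounds on the precession}
\label{sec:bounds}

\subsection{Comparison with the homogeneous metrics}
\label{sec:comp}

Fix $0\le\sigma\le2$, put $f=\sigma\omega$, and suppose that
\beq
\label{Csigma}
K+f^2\ge|\nabla f|\qquad\mbox{on }\B\,.
\eeq
We compare the direction of motion with an auxiliary direction, whose transport law would be path independent in the metric \eqref{homog}. Introduce the unit vectors
\beq
\ell=\cos\chi\,e_1+\sin\chi\,e_2\,,\quad
m=-\sin\chi\,e_1+\cos\chi\,e_2\,,
\eeq
their dual 1-forms $\ell^\flat$ and $m^\flat$, and the 1-form
\beq
\alpha=d\chi+\varpi-f\ell^\flat
\eeq
on $\B\times\mathbb R$. It does not depend on the choice of frame. We say that $\ell$ is \emph{transported} along a curve if $\alpha$ vanishes along it. This is an ordinary differential equation for $\chi$, smooth and $2\pi$-periodic in $\chi$, so transport maps the directions at one end of a curve bijectively onto those at the other.

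Equations \eqref{struct} give $d\ell^\flat=(d\chi+\varpi)\wedge m^\flat$. Using $\ell^\flat\wedge m^\flat=\epsilon$ and $df\wedge\ell^\flat=-m(f)\,\epsilon$, we find
\beq
\label{dalpha}
d\alpha=-F\epsilon+f\,m^\flat\wedge\alpha\,,\qquad F=K+f^2-m(f)\,.
\eeq
Condition \eqref{Csigma} says that $F\ge0$ for every direction.\footnote{In other words $\alpha$ defines a confoliation \cite{ET}. The argument that follows is a version of Sturm's comparison of Pr\"ufer angles.}

First transport $\ell$ along a circulating orbit, starting from any direction. Call its angle $\chi_1$ and put $\xi=\theta-\chi_1$. Since $d\chi_1/ds+\varpi(T)=f\cos\xi$, Eqs.~\eqref{orbit}, \eqref{kdef} and \eqref{Psi} give
\beq
d\xi=\omega\left(\frac2v-\sigma\cos\xi\right)ds=\gamma(2-\sigma v\cos\xi)\,d\Psi\,.
\eeq
The vorticity has dropped out of the last expression, however it varies along the orbit. Define
\begin{align}
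\label{kappa}
\kappa&=\gamma\sqrt{4-\sigma^2v^2}=\sqrt{4\gamma^2-\sigma^2(\gamma^2-1)}\,,\\
\Xi(\xi)&=\int_0^\xi\frac{\kappa\,d\xi'}{\gamma(2-\sigma v\cos\xi')}\,.
\end{align}
The function $\Xi$ is increasing and satisfies $\Xi(\xi+2\pi)=\Xi(\xi)+2\pi$. Hence
\beq
\label{along}
\kappa\Psi=\Delta\Xi=\Delta\theta-\Delta\chi_1+O(1)\,,
\eeq
where $O(1)$ denotes terms that stay bounded as $\tau\to\infty$.

Next write the orbit as $r=r_*(\phi)$, and let $Z(\lambda,\phi)$, $0\le\lambda\le1$, be the point with polar coordinates $(\lambda r_*(\phi),\phi)$. The Jacobian $j=\epsilon(\partial_\lambda Z,\partial_\phi Z)$ is positive for $\lambda>0$. Transport $\ell$ inward from the orbit along each ray $\phi={\rm const}$. This defines $\chi(\lambda,\phi)$, with $\chi(1,\phi)=\chi_1(\phi)$, and we put $\chi_0(\phi)=\chi(0,\phi)$.

Pull $\alpha$ back to the $(\lambda,\phi)$ strip. By construction $\alpha(\partial_\lambda)=0$, and $w=\alpha(\partial_\phi)$ vanishes at $\lambda=1$. Evaluating Eq.~\eqref{dalpha} on $(\partial_\lambda,\partial_\phi)$ gives the linear equation
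\beq
\partial_\lambda w=-Fj+\mu w\,,\qquad \mu=f\,m^\flat(\partial_\lambda Z)\,.
\eeq
At $\lambda=0$ the point $Z=O$ does not move, so $w=d\chi_0/d\phi$ there. Solving the equation we obtain
\beq
\label{mono}
\frac{d\chi_0}{d\phi}=\int_0^1Fj\,\exp\left(-\int_0^\lambda\mu\,d\lambda'\right)d\lambda\ \ge0\,.
\eeq

The rays have bounded length, and $\varpi$ and $f$ are bounded on $\B$, so $\chi_1-\chi_0$ is bounded. So is $\theta-\phi$. Equation \eqref{along} therefore becomes
\beq
\label{key}
\kappa\Psi=\Delta\phi-\Delta\chi_0+O(1)\,.
\eeq
Since $\Delta\chi_0\ge0$, we have proved the following bound, whose equality case is established in Appendix~\ref{app:eq1}.

\emph{If condition \eqref{Csigma} holds, every orbit circulating in $\B$ satisfies}
\beq
\label{main}
\psi\ge1-\frac{1}{\sqrt{4\gamma^2-\sigma^2(\gamma^2-1)}}\,.
\eeq
\emph{For a simple closed or elliptic-like orbit, equality holds if and only if $\sigma\omega$ is constant and $K=-\sigma^2\omega^2$ on $\B$.}

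In particular the right-hand side of \eqref{main} is the exact value of $\psi$ on all orbits, planar or not, of the homogeneous metrics \eqref{homog} with $\sigma\le2$.

\subsection{Null energy condition and comoving matter}

For $\sigma=2$, condition \eqref{Csigma} is Eq.~\eqref{NEC} and $\kappa=2$.

\emph{If the NEC holds over $\B$, every orbit circulating in $\B$ satisfies}
\beq
\label{half}
\psi\ge\frac12\,.
\eeq
\emph{For a simple closed or elliptic-like orbit, equality holds if and only if the metric over $\B$ is locally \eqref{homog} with $\sigma=2$.}

Thus the spin always advances in the direction of the motion, on average by at least half a turn per revolution. In Ref.~\cite{BGJP} the value $1/2$ appears as the limit of vanishing orbital radius.

For comoving matter $\omega$ is constant, and Eq.~\eqref{DEC} gives condition \eqref{Csigma} with $\sigma=\sqrt2$. Then $\kappa=\sqrt{2(\gamma^2+1)}$.

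\emph{If the matter over $\B$ is comoving and obeys the DEC, every orbit circulating in $\B$ satisfies}
\beq
\label{godelbound}
\psi\ge\psi_{\rm G}(\gamma)\,.
\eeq
\emph{For a simple closed or elliptic-like orbit, equality holds if and only if the metric over $\B$ is locally G\"odel's.}

This contains Eq.~\eqref{psiG} and its converse. As $\Psi=\omega\hat\tau$ here, it also shows that the proper period of a simple closed planar orbit with $\omega>0$ is at most $2\pi/[\omega\sqrt{2(\gamma^2+1)}]$. The period found in Ref.~\cite{BGJP} is therefore the longest possible for given $\omega$ and $\gamma$.

\subsection{Dominant energy condition with an energy flux}
\label{sec:dec}

When $\omega$ varies, the DEC does not imply condition \eqref{Csigma} with $\sigma=\sqrt2$, and we will see that \eqref{godelbound} can fail. To find its replacement we first sharpen \eqref{half}. Consider a simple closed orbit with $\omega>0$ along it, and assume the NEC over $\B$.

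We use geodesic parallel coordinates, for which the following facts are classical \cite{Hartman,SST}. The inward normal geodesic starting at the point $s$ of the orbit minimizes the distance $y$ from the orbit up to a cut distance $c(s)$, which is positive and continuous. The coordinates $(y,s)$, $0\le y<c(s)$, cover $\B$ exactly once, apart from the cut locus. The latter consists of the endpoints $y=c(s)$ and has measure zero. In these coordinates $h=dy^2+J^2ds^2$, with $J>0$ for $y<c(s)$ and
\beq
J''=-KJ\,,\qquad J(0)=1\,,\qquad J'(0)=-k\,.
\eeq
In this subsection a prime denotes $\partial_y$.

Put $P=-J'$, $Q=2\omega J$ and $V_\pm=P\pm Q$. From $P'=KJ$ and $Q'=2\omega'J-2\omega P$ we get
\beq
\label{Vpm}
V_\pm'\pm2\omega V_\pm=C_\pm J\,,\qquad C_\pm=K+4\omega^2\pm2\omega'\,.
\eeq
By Eq.~\eqref{NEC} we have $C_\pm\ge0$. Initially $V_\pm=2\omega(1/v\pm1)>0$, so $V_\pm>0$ on all of $[0,c(s)]$. The function $S=\sqrt{V_+V_-}=\sqrt{P^2-Q^2}$ then satisfies
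\beq
\label{Sprime}
S'=\frac{J\,(C_+V_-+C_-V_+)}{2S}\ge J\sqrt{C_+C_-}\ge JW\,,
\eeq
by the inequality of arithmetic and geometric means and by $|\omega'|\le q$. Moreover $S(0)=2\omega/(\gamma v)$ and $S(c)\le P(c)$. Along each normal geodesic we conclude that
\beq
\label{ray}
\frac{2\omega}{\gamma v}+\int_0^cWJ\,dy\le P(c)=k+\int_0^cKJ\,dy\,.
\eeq
Now integrate over $s$. The first term gives $2\Psi$, and the right-hand side gives $2\pi$ by the Gauss-Bonnet theorem. Hence\footnote{The surface $\B$, with metric $h$ and second fundamental form $2\omega h$, can be viewed as auxiliary initial data for $(2+1)$-dimensional gravity. Their dominant energy condition is Eq.~\eqref{NEC}, and $2\Psi$ is the integral of the norm of the mean curvature vector of the boundary. This is the analogy with Refs.~\cite{Menotti,LiuYau}.}
\beq
\label{mass}
2\Psi+\int_\B W\epsilon\le2\pi\,.
\eeq
In terms of $\psi$ and the matter variables \eqref{principal}, with $\rho+p_1$ understood as $W/8\pi$, this reads
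\beq
\label{psimass}
\psi\ge\frac12+2\int_\B(\rho+p_1)\,\epsilon\,.
\eeq

Assume now the DEC over $\B$, with no condition on the sign of $\omega$. By the remark after Eq.~\eqref{DEC}, either $\omega>0$ on $\B$ or $\omega\le0$ on $\B$. In the second case $\Psi\le0$ and $\psi\ge1$. In the first case we add Eqs.~\eqref{GB} and \eqref{mass} to obtain
\beq
\label{sum}
2(\gamma+1)\Psi+\int_\B(W+K)\,\epsilon\le4\pi\,.
\eeq
The DEC gives $W+K\ge0$, so $\Psi\le2\pi/(\gamma+1)$. This proves the following bound, whose equality case is established in Sec.~\ref{sec:extremal} and Appendix~\ref{app:eq2}.

\emph{If the DEC holds over the disk $\B$ bounded by a simple closed orbit, then}
\beq
\label{decbound}
\psi\ge\frac{\gamma}{\gamma+1}\,.
\eeq
\emph{Equality holds if and only if the metric over $\B$ is that of a cylinder $R\le{\rm const}$ in the spacetime \eqref{extremal} below.}

\subsection{The extremal spacetime}
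\label{sec:extremal}

For a constant $a>0$, consider
\begin{align}
\label{extremal}
g_*={}&-\left(dt+\frac{R^2}{a}\,d\phi\right)^2\nonumber\\
&+\frac{1+R^2}{a^2}\left(dR^2+R^2d\phi^2\right)+dz^2\,,
\end{align}
where $(R,\phi)$ are polar coordinates on $\mathbb R^2$. This metric is smooth everywhere. It has $g_*^{tt}=-1/(1+R^2)<0$, so $t$ is a time function and there are no closed timelike curves. One finds
\beq
\omega=\frac{a}{1+R^2}\,,\quad K=-\frac{2\omega^2}{1+R^2}\,,\quad q=\frac{2\omega^2R}{\sqrt{1+R^2}}\,,
\eeq
and therefore $W=-K>0$. Equations \eqref{principal} give
\beq
\rho=p_2=\frac{\omega^2}{8\pi}\,,\qquad p_1=p_3=\rho\,\frac{1-R^2}{1+R^2}\,,
\eeq
so the DEC holds everywhere.

The circle of coordinate radius $R$ has $D=R\sqrt{1+R^2}/a$. The derivative of $D$ with respect to proper radius is $D'=(1+2R^2)/(1+R^2)$, and $k=D'/D$. By Eq.~\eqref{orbit} the circle is an orbit with
\beq
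v=\frac{2R\sqrt{1+R^2}}{1+2R^2}\,,\qquad \gamma=1+2R^2\,.
\eeq
Equation \eqref{psiaxi} then gives
\beq
\psi=1-\frac{1}{2(1+R^2)}=\frac{\gamma}{\gamma+1}\,.
\eeq
The bound \eqref{decbound} is thus attained at every $\gamma>1$. Since $2(\gamma^2+1)>(\gamma+1)^2$, the three bounds are strictly ordered,
\beq
\frac12<\frac{\gamma}{\gamma+1}<\psi_{\rm G}(\gamma)\,,
\eeq
and the hypothesis of comoving matter cannot be dropped from \eqref{godelbound}.

The elliptic-like orbits of $g_*$ are also elementary. With the conserved quantity $L=a\,\hat U\cdot\partial_\phi$, and with $\Psi$ as the parameter, the equations of motion are
\begin{align}
\frac{d\phi}{d\Psi}&=\gamma+\frac{L}{R^2}\,,\nonumber\\
\left(\frac{dR}{d\Psi}\right)^2+\frac{L^2}{R^2}+R^2&=\gamma^2-1-2\gamma L\,.
\end{align}
They describe an isotropic oscillator of unit frequency in the polar coordinates $(R,\phi-\gamma\Psi)$. For $L>0$, one radial period has $\Psi=\pi$ and $\Phi=\pi(\gamma+1)$. The periastron therefore advances by $\pi(\gamma-1)$, whereas in G\"odel's universe it does not advance at all \cite{BGJP}. The invariant $\psi$ equals $\gamma/(\gamma+1)$ at every eccentricity.

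\section{Concluding remarks}

We have obtained the precession of a freely falling gyroscope in the G\"odel-type spacetimes \eqref{metric}, with no symmetry in the plane of rotation, and have bounded it by energy conditions. The sharp lower bounds are $1/2$ for the NEC, $\gamma/(\gamma+1)$ for the DEC, and the G\"odel value \eqref{psiG} for the DEC with comoving matter. Each has a single extremal geometry, up to scale. In particular, the precession formula of Ref.~\cite{BGJP} characterizes G\"odel's universe as the comoving DEC geometry in which a gyroscope precesses least.

The bounds \eqref{half} and \eqref{godelbound} hold for all circulating orbits, while \eqref{decbound} has been proved for simple closed orbits only. Orbits that drift without circulating around a point are covered by the exact law \eqref{Psi}, but not by the bounds. Finally, we have used throughout that the Killing vector $u$ has constant norm. It would be interesting to know what replaces these inequalities when the stationary observers are accelerated.

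\appendix

\section{Curvature}
\label{app:curv}

Write $\omega_i=e_i(\omega)$. From Eqs.~\eqref{struct} and \eqref{conn}, the curvature forms $\Omega^a{}_b=d\Gamma^a{}_b+\Gamma^a{}_c\wedge\Gamma^c{}_b$ are
\begin{align}
\Omega^0{}_i&=\omega_i\,e^1\wedge e^2+\omega^2\,e^i\wedge e^0\,,\qquad i=1,2\,,\nonumber\\
\Omega^1{}_2&=(K+3\omega^2)\,e^1\wedge e^2+d\omega\wedge e^0\,,
\end{align}
and those with an index $3$ vanish. The nonzero Ricci components are
\begin{align}
&R_{00}=2\omega^2\,,\qquad R_{11}=R_{22}=K+2\omega^2\,,\nonumber\\
&R_{01}=-\omega_2\,,\qquad R_{02}=\omega_1\,.
\end{align}
The scalar curvature is $2K+2\omega^2$, and Eq.~\eqref{einstein} follows.

\section{Cases of equality}

On a disk, $\omega$ and $h$ determine $A$ up to an exact form, which can be absorbed into $t$. It is therefore enough to determine $\omega$ and $h$.

\subsection{The comparison bound}
\label{app:eq1}

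If $f$ is constant and $K=-f^2$, then $F=0$. By Eq.~\eqref{mono} the angle $\chi_0$ is constant, and Eq.~\eqref{key} gives equality in \eqref{main}. Conversely, suppose that equality holds, so that $\kappa\Psi=\Phi$ over one period.

For a simple closed orbit, Eq.~\eqref{along} gives $\Delta\Xi=2\pi$. Hence $\Delta\xi=2\pi$ for every initial direction of $\ell$. As $\Delta\theta=2\pi$, we have $\Delta\chi_1=0$. The first and last rays coincide, so $\Delta\chi_0=0$ as well. By Eq.~\eqref{mono}, $F$ vanishes on the transported direction at every point of $\B\setminus\{O\}$. When the initial direction varies, the transported direction at a given point takes every value. Thus $K+f^2-m(f)=0$ for all unit vectors $m$, which means that $\nabla f=0$ and $K=-f^2$.

For an elliptic-like orbit, let $I\ge0$ be the increase of $\chi_0$ during one radial period. By axial symmetry, $I$ is the same continuous function, in every period, of the angle between $\ell$ and $\partial_r$ at the start of that period. If this function had no zero it would have a positive minimum, and Eq.~\eqref{key} would give $\kappa\Psi<\Phi$. So there is an initial direction for which $\chi_0$ is constant during one period, and $F$ vanishes on the transported direction along all the corresponding rays.

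Fix $0<r<r_{\rm (apo)}$, and take an open interval of $\phi$ within this period on which $r_*(\phi)>r$. At $O$ the direction $\ell$ is fixed, so its angle with the ray is strictly monotone in $\phi$. Radial transport from $O$ to the radius $r$ acts on this angle by a homeomorphism that does not depend on $\phi$. The angle $\delta$ from $\partial_r$ to $\ell$ at radius $r$ therefore sweeps out an interval, on which
\beq
F=K+f^2+\frac{df}{dr}\sin\delta=0\,.
\eeq
It follows that $df/dr=0$ and $K=-f^2$ at radius $r$, and hence on all of $\B$.

\subsection{The dominant energy bound}
\label{app:eq2}

Suppose that equality holds in \eqref{decbound}. Then $\omega>0$ on $\B$, and Eq.~\eqref{sum} forces $W=-K$. Thus
\beq
\label{sat}
K\le0\,,\qquad q^2=2\omega^2(K+2\omega^2)\,.
\eeq
Equality must also hold in \eqref{mass}. Both sides of \eqref{ray} are continuous in $s$, so they agree on every normal geodesic. The two inequalities in \eqref{Sprime} and the inequality $S(c)\le P(c)$ are then equalities, which gives
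\beq
\label{three}
2\omega'P=(K+4\omega^2)Q\,,\quad |\omega'|=q\,,\quad J(c)=0\,.
\eeq
The second of these shows that $\omega$ is constant along the orbit, and the first that $\omega'\ge0$.

Write $\omega'=2\beta\omega^2$. By Eq.~\eqref{sat} we have $K=-2\omega^2(1-\beta^2)$ and $0\le\beta\le1$. The first equation in \eqref{three} becomes $Q/P=2\beta/(1+\beta^2)$. Hence $(J,P,\omega)$ solves the closed system
\begin{align}
\label{system}
J'&=-P\,,\qquad P'=-2\omega^2(1-\beta^2)J\,,\nonumber\\
\omega'&=2\beta\omega^2\,,\qquad
\beta=\frac{2\omega J}{P+\sqrt{P^2-4\omega^2J^2}}\,.
\end{align}
This system is smooth in the region $P>|2\omega J|$, where the solution lies. Its initial data $(1,2\omega/v,\omega)$ do not depend on $s$.

In the spacetime \eqref{extremal}, choose the circle with $1+2R^2=\gamma$, and choose $a$ so that its vorticity equals that of the given orbit. This circle attains equality, so it produces a solution of \eqref{system} with the same initial data. By uniqueness, $J$ and $\omega$ are the same functions of $y$ in both disks. Since $c(s)$ is the first zero of $J$, it equals the proper radius of the model disk for every $s$. The two orbits also have the same length $\gamma v\Psi/\omega$.

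The coordinates $(y,s)$ therefore identify $\B$, minus its cut locus, isometrically with the punctured model disk, and they preserve $\omega$. The lengths of the curves $y={\rm const}$ tend to zero as $y\to c$, so the cut locus is a single point. The identification extends across that point as a distance-preserving map, which is smooth by the Myers-Steenrod theorem. This completes the proof.

\end{document}
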